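\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort,authoryear]{natbib}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
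\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Partial Homoscedasticity in Linear Causal Models with Feedback Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a partially homoscedastic linear Gaussian structural equation model, the variables are grouped into blocks that share an error variance. For a fixed partition into blocks, Wu and Drton determined when two directed acyclic graphs define the same model. In this paper, we allow feedback loops and an unknown partition, and we require only that the graphs have no cycles of length two. Call a node tied if its block has at least two elements. We prove that two models have the same closure, in the Zariski or in the Euclidean topology, if and only if the partitions agree, the tied nodes have the same parents, and the graphs left after deleting all edges into tied nodes are equivalent under unrestricted variances. If every directed cycle contains a tied node, this becomes a graphical criterion for exact equality of the models, and it contains the theorem of Wu and Drton. We also show that the structural equation of every tied node is generically identifiable. In particular, under equal error variances all graphs without two-cycles are generically identifiable, which was previously known only for subclasses. Finally, we give a randomized polynomial-time algorithm that decides equality of the Zariski closures for all such graphs and all partitions.
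\end{abstract}

\section{Introduction}\label{sec:intro}

A structural equation model (SEM) expresses each variable in a system as a function of its direct causes and a random error. The causal relations are recorded in a directed graph, and causal discovery is the task of inferring this graph from data. With observational data alone, several graphs may account for the same distributions. One then needs to know which graphs these are. For linear Gaussian SEMs on directed acyclic graphs (DAGs) with unrestricted error variances, the answer is Markov equivalence; see the review of \citet{drton2018}.

Assumptions on the error variances change the answer. If all of them are equal, the DAG is identifiable \citep{peters2014,chen2019}. \citet{wu2023} interpolate between the two cases by fixing a partition of the variables and requiring equal variances within each block. Their main theorem says that two DAGs define the same model if and only if they are Markov equivalent and give the same parents to every \emph{tied} node, by which we mean a node in a block of size at least two. \citet{boege2024} develop a broader theory of colored DAGs, in which edge coefficients may be equal as well. These works depend on acyclicity, under which each error variance is a conditional variance and hence an explicit function of the covariance matrix.

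Much less is known in the presence of feedback. Already for a single directed cycle with unrestricted variances, the parametrization is generically two-to-one \citep{drton2011}, so no such function exists. For unrestricted variances, \citet{ghassami2020} describe equivalence through sequences of graph transformations, and \citet{amendola2020} and \citet{johnson2025} give sufficient conditions. Equal variances do not restore identifiability for arbitrary directed graphs \citep[Appendix A]{hutter2019}, which leads one to consider \emph{simple} graphs, those without two-cycles. The work closest to ours is that of \citet{dhw2023}. They study simple graphs with all error variances equal, derive sufficient conditions for distinguishing two graphs from Jacobian matroids, and obtain generic identifiability for certain subclasses. We are not aware of a characterization of equivalence in their setting, or of one for general partitions.

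In this paper, we treat all simple graphs and all partitions, and the two models being compared may have different partitions. Our main result, Theorem~\ref{thm:main}, states that the model determines the partition and the parents of all tied nodes. The remaining ambiguity is exactly that of a \emph{reduced graph} with unrestricted variances, obtained by deleting the edges into tied nodes. When the tied nodes meet every directed cycle, the criterion is purely graphical and characterizes equality of the models (Theorem~\ref{thm:graphical}). For two DAGs and a common partition, this is the theorem of \citet{wu2023}. For a single block, it solves the identifiability problem of \citet{dhw2023} for all simple graphs, and it identifies the parameters too (Corollary~\ref{cor:unique}). In the remaining cases, equality of the Zariski closures can be decided by linear algebra in randomized polynomial time (Theorem~\ref{thm:algorithm}).

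As explicit equations for the models are not available, we work with tangent spaces. The directions in which the tangent space stays constant turn out to separate the contributions of the blocks to the precision matrix. Using such directions to prove uniqueness of a decomposition is an idea from the theory of secant varieties \citep{chiantini2002,chiantini2012}. Within one block we build on a rank computation of \citet{dhw2023}, but we use the subspaces behind the ranks and the angles between them.

The paper is organized as follows. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:partial}, we define the models and show that the equations of the tied nodes can be recovered. Section~\ref{sec:equivalence} characterizes equivalence, Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:discussion} discusses what remains open. Two longer proofs are in the appendix.

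\section{Background}\label{sec:background}

\subsection{Graph terminology}

Let $G=(V,E)$ be a directed graph without self-loops on $p=|V|$ nodes. It is \emph{simple} if $i\to j$ and $j\to i$ are never both in $E$. Every DAG is simple. We write $\pa(i)$ and $\ch(i)$ for the parents and children of $i$, and $\fa(i)=\pa(i)\cup\{i\}$, adding the graph as a subscript when needed. The \emph{skeleton} is the underlying undirected graph. An \emph{unshielded collider} is a subgraph $a\to b\leftarrow c$ in which $a$ and $c$ are distinct and not adjacent. The subgraph induced by $C\subseteq V$ is $G[C]$.

We denote the standard basis vectors by $e_i$ and view $\CC^S$, for $S\subseteq V$, as a coordinate subspace of $\CC^V$. Similarly, $\CC^E$ is the space of $V\times V$ matrices supported on $E$. The same conventions apply over $\RR$.

\subsection{Linear structural equation models}

The linear Gaussian SEM of $G$ is the system $X=\Lambda^\top X+\varepsilon$. Here $\Lambda=(\lambda_{ij})\in\RR^E$ is such that $Q=I-\Lambda$ is invertible, and the errors $\varepsilon_i$ are independent centered Gaussians with variances $\omega_i>0$. The covariance matrix of $X$ is $Q^{-\top}\diag(\omega)Q^{-1}$, and $M_G$ denotes the set of all these matrices. With $s_i=1/\omega_i$, the precision matrix is
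\begin{equation}\label{eq:K}
K=Q\diag(s)Q^\top=\sum_{i\in V}s_i\,q_iq_i^\top,\qquad
q_i=e_i-\sum_{k\in\pa(i)}\lambda_{ki}e_k .
\end{equation}
Thus the pair $(q_i,s_i)$ encodes the structural equation of node $i$.

A conditional independence statement amounts to the vanishing of a minor of $K$. We will use the following standard facts \citep{lauritzen1996,drton2018}.

\begin{theorem}\label{thm:dag}
Let $D$ and $D'$ be DAGs on $V$.
\begin{enumerate}[label=(\alph*)]
\item $X_a$ and $X_c$ are conditionally independent given $X_S$ throughout $M_D$ if and only if $S$ $d$-separates $a$ and $c$ in $D$. Any two nonadjacent nodes are $d$-separated by some set.
\item $M_D=M_{D'}$ if and only if $D$ and $D'$ have the same skeleton and unshielded colliders.
\item If $D$ has no unshielded collider, then its precision matrices are all positive definite matrices with zeros at the nonadjacent pairs.
\end{enumerate}
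\end{theorem}

\section{Partial homoscedasticity}\label{sec:partial}

\subsection{Setup}

By a \emph{pair} $(G,\Pi)$ we always mean a simple directed graph $G=(V,E)$ together with a partition $\Pi$ of $V$. The partition into singletons is $\Pi_{\min}$.

\begin{definition}
The \emph{partially homoscedastic model} $M_{G,\Pi}$ is the set of covariance matrices obtained when $\omega$ is constant on each block of $\Pi$. A block of size at least two is \emph{tied}, as are its nodes. All other nodes are \emph{free}. We write $B$ and $F$ for the sets of tied and free nodes. The \emph{reduced graph} $G^\circ$ is obtained from $G$ by deleting every edge $k\to i$ with $i\in B$.
\end{definition}

For a block $\pi$, put $A_\pi=\sum_{i\in\pi}q_iq_i^\top$. For $c\in\CC^\Pi$, write $c_i=c_\pi$ when $i\in\pi$. By \eqref{eq:K}, the set $\cP_{G,\Pi}$ of precision matrices of the model is parametrized by
\[
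\psi(\Lambda,s)=\sum_{\pi\in\Pi}s_\pi A_\pi .
\]
We extend $\psi$ to the complex parameter space
\[
\Theta=\{(\Lambda,s)\in\CC^E\times(\CC\setminus\{0\})^\Pi:\det Q\ne0\}.
\]
The Zariski closure $\cV_{G,\Pi}$ of $\psi(\Theta)$ is an irreducible variety of complex symmetric matrices. It is also the Zariski closure of $\cP_{G,\Pi}$. A statement holds \emph{generically} if it holds on a nonempty Zariski open set of parameters. It then holds for Lebesgue almost all real parameters.

For cyclic graphs, several notions of equivalence are in use. The following three are those of \citet{wu2023}, \citet{johnson2025} and \citet{vanommen2017}, respectively.

\begin{definition}
Two pairs on the same vertex set are \emph{model equivalent} if their sets $\cP_{G,\Pi}$ are equal, \emph{covariance equivalent} if these sets have the same Euclidean closure, and \emph{algebraically equivalent} if their varieties $\cV_{G,\Pi}$ are equal.
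\end{definition}

Each notion implies the next. If two pairs are not algebraically equivalent, then irreducibility gives
\begin{equation}\label{eq:generic}
\dim(M_{G_1,\Pi_1}\cap M_{G_2,\Pi_2})<\max\{\dim M_{G_1,\Pi_1},\dim M_{G_2,\Pi_2}\}.
\end{equation}
Following \citet{dhw2023}, a family of pairs is \emph{generically identifiable} if \eqref{eq:generic} holds for any two of its members.

\subsection{Tangent spaces}

Write $u\odot v=uv^\top+vu^\top$, and extend the notation to the case where $v$ ranges over a subspace. For $\Lambda\in\CC^E$, define the linear map
\[
J_\Lambda(c,b)=\sum_{\pi\in\Pi}c_\pi A_\pi+\sum_{i\in V}q_i\odot b_i,
\qquad c\in\CC^\Pi,\quad b_i\in\CC^{\pa(i)},
\]
and let $\cT=\cT(\Lambda)$ be its image. The derivative of $\psi$ in the direction $\dot s=c$, $\dot q_i=w_i$ is $J_\Lambda(c,(s_iw_i)_i)$.

The matrix $J_0(c,b)$ has diagonal entries $c_i$. Since $G$ is simple, its $(k,i)$ entry is $(b_i)_k$ for each $k\in\pa(i)$. Hence $J_0$ is injective, and
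\begin{equation}\label{eq:dim}
\dim\cV_{G,\Pi}=\dim\Theta=|E|+|\Pi|.
\end{equation}
For the two extreme partitions, this is due to \citet{amendola2020} and \citet{dhw2023}. For $S\subseteq V$, we now set
\[
U_S=\{u\in\CC^S:u\odot\CC^S\subseteq\cT\},\qquad
U_i=U_{\pa(i)},\qquad
\cL=J_\Lambda\Big(\CC^\Pi\times\prod_{i\in V}U_i\Big).
\]
Among the matrices $\Lambda$ for which $Q$ is invertible and $J_\Lambda$ is injective, we call \emph{regular} those at which every $\dim U_S$ is minimal. Each $U_S$ is the kernel of a map of vector bundles. So the regular matrices form a nonempty Zariski open set, over which $\cT$ and all $U_S$ are algebraic vector bundles.

The \emph{Gauss map} of a variety sends a smooth point to its tangent space. The next lemma is an instance of the classical description of its differential by the second fundamental form \citep{griffiths1979}.

\begin{lemma}\label{lem:gauss}
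Let $(\Lambda,s)\in\Theta$ with $\Lambda$ regular.
\begin{enumerate}[label=(\alph*)]
\item For all $S\subseteq V$ and $u,v\in U_S$, we have $u\odot v\in\cL$.
\item If $K=\psi(\Lambda,s)$ is a smooth point of $\cV_{G,\Pi}$, then $\cT$ is the tangent space at $K$, and $\cL$ is the kernel of the differential of the Gauss map at $K$. In particular, $\cT$ and $\cL$ depend only on the variety and on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every local holomorphic section of $\cT$ has the form $x=J_\Lambda(c,b)$ with $c$ and $b$ holomorphic in $\Lambda$. Let $\partial_w$ denote the derivative in the direction $\dot q_i=w_i\in\CC^{\pa(i)}$. Since $\partial_wA_\pi=\sum_{i\in\pi}q_i\odot w_i$ lies in $\cT$, we have
\begin{equation}\label{eq:second}
\partial_wx\equiv\sum_{i\in V}w_i\odot b_i\pmod{\cT}.
\end{equation}

(a) Extend $u$ and $v$ to local sections of $U_S$. Then $x=u\odot v$ is a section of $\cT$. The vectors $\partial_wu$ and $\partial_wv$ lie in $\CC^S$, so $\partial_wx=\partial_wu\odot v+u\odot\partial_wv$ lies in $\cT$. Taking $w$ with a single nonzero component in \eqref{eq:second} gives $b_i\in U_i$ for every $i$. Thus $x\in\cL$.

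(b) By \eqref{eq:dim}, $\psi$ is a local biholomorphism onto a neighborhood of $K$ in $\cV_{G,\Pi}$. In this chart the Gauss map is $(\Lambda,s)\mapsto\cT(\Lambda)$. Its differential vanishes in the direction $(c,w)$ if and only if $\partial_wx\in\cT$ for every section $x$. By \eqref{eq:second}, this means that $w_i\in U_i$ for all $i$. The differential of $\psi$ maps these directions onto $\cL$.
\end{proof}

\subsection{Consequences of equal variances}

Equal variances enter our arguments through two propositions. The first says that the spaces $U_j$ involve only the equations of free nodes. It is proved in Appendix~\ref{app:free}.

\begin{proposition}\label{prop:free}
If $\Lambda$ is regular, then $U_j\subseteq\spn\{q_l:l\in F\}$ for every $j\in V$.
\end{proposition}

The second concerns a single tied block $\pi$. The differential of $(\Lambda,s)\mapsto s_\pi A_\pi$ has image
\[
\cT_\pi=\CC A_\pi+\sum_{i\in\pi}q_i\odot\CC^{\pa(i)}.
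\]
Together with $s_\pi A_\pi$, this space determines the block and its equations. Here and below, primes mark objects that belong to a second pair $(G',\Pi')$ on $V$. The proof is in Appendix~\ref{app:block}.

\begin{proposition}\label{prop:block}
One can assign to each pair $(G,\Pi)$ a nonempty Zariski open set $\cO_{G,\Pi}$ of regular matrices so that the following holds. Let $\Lambda\in\cO_{G,\Pi}$ and $\Lambda'\in\cO_{G',\Pi'}$, let $\pi\in\Pi$ and $\pi'\in\Pi'$ be tied blocks, and let $t,t'\in\CC\setminus\{0\}$. If
\[
tA_\pi=t'A'_{\pi'}\qquad\text{and}\qquad\cT_\pi=\cT'_{\pi'},
\]
then $\pi=\pi'$ and $t=t'$, and every $i\in\pi$ has $\pa_G(i)=\pa_{G'}(i)$ and $q_i=q_i'$.
\end{proposition}

\subsection{Recovering the equations of tied nodes}

We now combine the two propositions.

\begin{theorem}\label{thm:recover}
Suppose $(G,\Pi)$ and $(G',\Pi')$ are algebraically equivalent. Then $\Pi=\Pi'$, and $\pa_G(i)=\pa_{G'}(i)$ for all tied nodes $i$. Moreover, for generic $(\Lambda,s)\in\Theta$, the equation $\psi'(\Lambda',s')=\psi(\Lambda,s)$ has a solution in $\Theta'$, and every solution satisfies $q_i'=q_i$ and $s_i'=s_i$ for all tied nodes $i$.
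\end{theorem}

\begin{proof}
Let $\cV$ be the common variety. Let $Z$ be the Zariski closure of the union of three sets: the singular locus of $\cV$, the set $\cV\setminus\psi'(\Theta')$, and the image under $\psi'$ of the parameters with $\Lambda'\notin\cO_{G',\Pi'}$. By Chevalley's theorem and \eqref{eq:dim}, $Z$ is a proper subvariety of $\cV$.

Consider $\theta=(\Lambda,s)$ with $\Lambda\in\cO_{G,\Pi}$ and $K=\psi(\theta)\notin Z$, which is a generic condition. Then $K$ has a preimage in $\Theta'$. Let $\theta'=(\Lambda',s')$ be any preimage. We have $\Lambda'\in\cO_{G',\Pi'}$, and $\cL=\cL'$ by Lemma~\ref{lem:gauss}(b).

\emph{Step 1: separating the blocks.} We claim that there is a bijection $\pi\mapsto\pi'$ between the tied blocks of $\Pi$ and those of $\Pi'$ such that
\begin{equation}\label{eq:blocks}
s_\pi A_\pi=s'_{\pi'}A'_{\pi'}\qquad\text{for all tied blocks }\pi .
\end{equation}
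Let $R$ consist of the rows of $Q^{-1}$ indexed by $B$. Then $Rq_i=e_i$ for $i\in B$, and $\ker R=\spn\{q_j:j\in F\}$. By Proposition~\ref{prop:free}, $R$ annihilates every $U_j$. Therefore $R\cL R^\top=\cD$, where $\cD$ is the space of diagonal $B\times B$ matrices whose diagonal is constant on blocks. In the same way, $R'\cL R'^\top=\cD'$.

For $j\in F$, we have $q_jq_j^\top\in\cL$ and hence $(R'q_j)(R'q_j)^\top\in\cD'$. But $\cD'$ contains no matrix of rank one, so $R'q_j=0$. Thus $\ker R\subseteq\ker R'$, and equality holds by symmetry. It follows that $R'=NR$ for an invertible matrix $N$ with $N\cD N^\top=\cD'$.

The spaces $\CC^\pi$, for tied $\pi$, are the minimal nonzero column spaces of matrices in $\cD$. Hence $N\CC^\pi=\CC^{\pi'}$ for a bijection $\pi\mapsto\pi'$. If $R_\pi$ denotes the rows of $R$ indexed by $\pi$, then $R'_{\pi'}=N_{\pi',\pi}R_\pi$ with $N_{\pi',\pi}$ invertible. By \eqref{eq:K}, we have $KR_\pi^\top=s_\pi Q_{V,\pi}$ and $R_\pi KR_\pi^\top=s_\pi I$, so
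\[
s_\pi A_\pi=KR_\pi^\top\big(R_\pi KR_\pi^\top\big)^{-1}R_\pi K .
\]
The right-hand side does not change when $R_\pi$ is multiplied from the left by an invertible matrix. This proves \eqref{eq:blocks}.

\emph{Step 2: identifying each block.} The maps $\psi$ and $\psi'$ are local biholomorphisms onto a neighborhood of $K$ in $\cV$. They induce a biholomorphism between small connected neighborhoods of $\theta$ and $\theta'$, and Step~1 applies to any two corresponding points. For each of the finitely many bijections, \eqref{eq:blocks} defines an analytic subset of the neighborhood of $\theta$. These subsets cover the neighborhood, so one of them is all of it. Differentiating \eqref{eq:blocks} for this bijection gives $\cT_\pi=\cT'_{\pi'}$ for all tied blocks. Proposition~\ref{prop:block} now shows that the two pairs have the same tied blocks, so that $\Pi=\Pi'$, and it gives the remaining claims.
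\end{proof}

Taking the two pairs to be equal yields a result on parameter identifiability.

\begin{corollary}\label{cor:parameters}
For every pair $(G,\Pi)$ and generic parameters, the covariance matrix uniquely determines the error variance of each tied node and the coefficients of all edges into it.
\end{corollary}

\section{Equivalence classes}\label{sec:equivalence}

\subsection{Equivalence of simple graphs}

We are ready to state the main result.

\begin{theorem}\label{thm:main}
Let $G_1$ and $G_2$ be simple directed graphs on $V$, and let $\Pi_1$ and $\Pi_2$ be partitions of $V$. Then $(G_1,\Pi_1)$ and $(G_2,\Pi_2)$ are algebraically equivalent if and only if the following three conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $\Pi_1=\Pi_2$;
\item $\pa_{G_1}(i)=\pa_{G_2}(i)$ for every tied node $i$;
\item $(G_1^\circ,\Pi_{\min})$ and $(G_2^\circ,\Pi_{\min})$ are algebraically equivalent.
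\end{enumerate}
The same is true with covariance equivalence in place of algebraic equivalence in both places.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:recover}, either kind of equivalence implies (i) and (ii). So assume (i) and (ii), and write $\Pi$ for the common partition. We treat both statements together. A bar denotes the Zariski closure for the first and the Euclidean closure for the second.

For $k=1,2$, let $\cF_k$ be the set of \emph{free parts} $\sum_{j\in F}s_jq_jq_j^\top$ formed with arbitrary real coefficients on the edges of $G_k$ and positive $s_j$. Define the set $\cB$ of \emph{tied parts} $\sum_{\pi\text{ tied}}s_\pi A_\pi$ likewise. By (ii), it is the same for both graphs. The two parts depend on disjoint sets of parameters, and $\cP_{G_k,\Pi}$ consists of the nonsingular matrices in $\cF_k+\cB$. These are dense, so
\begin{equation}\label{eq:sum}
\overline{\cP_{G_k,\Pi}}=\overline{\cF_k+\cB}=\overline{\overline{\cF_k}+\cB}.
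\end{equation}
We show that equivalence of the pairs and condition (iii) are each the same as
\begin{equation}\label{eq:free}
\overline{\cF_1}=\overline{\cF_2}.
\end{equation}

By \eqref{eq:sum}, condition \eqref{eq:free} implies equivalence. Conversely, suppose the pairs are equivalent, and let $K$ come from generic real parameters of the first model. In the algebraic case, $K$ has a representation with complex parameters of the second pair. In the covariance case, it even lies in $\cP_{G_2,\Pi}$. Indeed, the semialgebraic set $\overline{\cP_{G_2,\Pi}}\setminus\cP_{G_2,\Pi}$ has smaller dimension than $\cP_{G_2,\Pi}$ \citep[Section 2.8]{bochnak1998}, so it is contained in a proper subvariety of the common variety. By Theorem~\ref{thm:recover}, the two representations of $K$ have the same tied part and hence the same free part. Thus a dense subset of $\cF_1$ lies in $\overline{\cF_2}$. By symmetry, \eqref{eq:free} follows.

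Next, let $\cP_k^\circ=\cP_{G_k^\circ,\Pi_{\min}}$. Its elements are the nonsingular sums of a matrix in $\cF_k$ and a matrix $\sum_{i\in B}s_ie_ie_i^\top$ with all $s_i>0$. As in \eqref{eq:sum}, condition \eqref{eq:free} implies (iii). Conversely, in a reduced graph we have $\det Q=\det Q_{F,F}$, so the free part of $K\in\cP_k^\circ$ is
\begin{equation}\label{eq:rho}
\rho(K)=K_{V,F}(K_{F,F})^{-1}K_{F,V}.
\end{equation}
In both topologies, $\rho$ is continuous on the open set where $\det K_{F,F}\ne0$, and $\rho(\cP_k^\circ)$ is dense in $\cF_k$. Hence (iii) implies \eqref{eq:free}.
\end{proof}

\begin{remark}\label{rem:twocycle}
The theorem fails if two-cycles are allowed. For the graph $1\rightleftarrows2$ with a single block, the precision matrices are
\[
s\begin{pmatrix}1+\lambda_{12}^2&-\lambda_{12}-\lambda_{21}\\-\lambda_{12}-\lambda_{21}&1+\lambda_{21}^2\end{pmatrix}.
\]
The Jacobian has rank three at $(\lambda_{12},\lambda_{21},s)=(0,1,1)$. So the variety consists of all symmetric matrices, as does that of the graph $1\to2$ with partition $\Pi_{\min}$.
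\end{remark}

\subsection{A graphical criterion}

The reduced graph is acyclic exactly when every directed cycle of $G$ contains a tied node. If this is so for at least one of the two pairs, condition (iii) can be read off the graphs.

\begin{theorem}\label{thm:graphical}
In the setting of Theorem~\ref{thm:main}, suppose that $G_1^\circ$ is acyclic. Then the two pairs are algebraically equivalent if and only if (i), (ii) and the following condition hold:
\begin{enumerate}
\item[(iii$'$)] $G_1^\circ$ and $G_2^\circ$ have the same skeleton and unshielded colliders, and no edge of these colliders lies on a directed cycle of $G_2^\circ$.
\end{enumerate}
If $G_2^\circ$ is acyclic too, then the last requirement is void, and (i), (ii) and (iii$'$) are necessary and sufficient for $M_{G_1,\Pi_1}=M_{G_2,\Pi_2}$.
\end{theorem}

The proof uses the observation that two nodes cannot be $d$-separated if they have a common child that is an ancestor of one of them \citep{richardson1996}. It also uses orthogonal transformations of a factor of $K$, as in \citet{ghassami2020}.

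\begin{proof}
Write $D=G_1^\circ$ and $H=G_2^\circ$. Suppose (iii) holds. Then the conditional independences of $M_D$ hold throughout $M_H$, which contains the model of every acyclic subgraph of $H$. By Theorem~\ref{thm:dag}(a), the $d$-separations of $D$ hold in all these subgraphs.

Let $a$ and $c$ be nonadjacent in $D$, and let $S$ be a set that $d$-separates them in $D$. Subgraphs with one edge show that $a$ and $c$ are nonadjacent in $H$. By \eqref{eq:dim}, the two graphs have equally many edges, so their skeletons agree. A common neighbor $b$ forms a collider $a\to b\leftarrow c$ in $D$ if and only if $b\notin S$. Subgraphs with two edges show the same for $H$. So the unshielded colliders agree.

Suppose an edge of $a\to b\leftarrow c$ lies on a directed cycle of $H$. Take a shortest directed path in $H$ from $b$ to $\{a,c\}$, and say it ends at $c$. If the path avoids $S$, add to it the edge $a\to b$. Otherwise, cut it at its first node in $S$ and add both edges $a\to b\leftarrow c$. In either case we obtain an acyclic subgraph in which $S$ does not $d$-separate $a$ and $c$. This contradiction proves (iii$'$).

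Conversely, assume (iii$'$), and let $C$ be a strongly connected component of $H$. If $a\to b\leftarrow c$ with $b,c\in C$ and $a\neq c$, then $c\to b$ lies on a directed cycle, so $a$ and $c$ are adjacent. Hence $H[C]$ has no unshielded collider, and neither does $D[C]$. If in addition $a\notin C$, the edge between $a$ and $c$ must be $a\to c$. By strong connectivity, a node outside $C$ with a child in $C$ is therefore a parent of all of $C$.

Replace $H[C]$ by $D[C]$ for every component $C$. The result is a DAG $H'$ with the same skeleton and unshielded colliders as $H$, so $M_{H'}=M_D$. Now write a precision matrix of $H$ as $YY^\top$ with $Y=Q\diag(s)^{1/2}$. Since $Y$ is block triangular, $Y_{C,C}Y_{C,C}^\top$ is positive definite. It vanishes at nonadjacent pairs because $H[C]$ has no unshielded collider. By Theorem~\ref{thm:dag}(c), there is an orthogonal matrix $O_C$ such that $Y_{C,C}O_C$ has positive diagonal and off-diagonal support in $D[C]$. Multiplying each column block $Y_{V,C}$ by $O_C$ preserves $YY^\top$ and produces a factor of the form required for $H'$. Thus $M_H\subseteq M_D$. The two irreducible varieties have the same dimension, so (iii) holds.

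Finally, suppose $H$ is acyclic and (i), (ii) and (iii$'$) hold. Then $M_D=M_H$ by Theorem~\ref{thm:dag}(b). In the notation of the previous proof, $Q_{F,F}$ is now always invertible, so \eqref{eq:rho} gives $\cF_1=\rho(\cP_1^\circ)=\rho(\cP_2^\circ)=\cF_2$. Hence $\cF_1+\cB=\cF_2+\cB$, and the models are equal. Conversely, equal models are algebraically equivalent.
\end{proof}

\begin{remark}
For DAGs $G_1,G_2$ and a common partition, Theorem~4.1 of \citet{wu2023} requires (ii) and that $G_1$ and $G_2$ themselves have the same skeleton and unshielded colliders. This is a special case of Theorem~\ref{thm:graphical}. Given (ii), the skeletons of the graphs agree if and only if those of the reduced graphs do, and then all edges at tied nodes are oriented alike. An unshielded collider of $G_1$ either has a tied middle node or is an unshielded collider of $G_1^\circ$. So (iii$'$) implies their condition. For the converse, an unshielded collider $a\to b\leftarrow c$ of $G_1^\circ$ is either unshielded in $G_1$ or shielded by a deleted edge, say $a\to c$ with $c$ tied. In the latter case $G_2$ contains $a\to c\to b$, and acyclicity forces $a\to b$. In both cases the collider appears in $G_2^\circ$.
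\end{remark}

With cycles, the passage to the reduced graphs is essential.

\begin{example}
Let $\Pi=\{\{1,4\},\{2\},\{3\}\}$. Let $G_1$ be the cycle $1\to2\to3\to1$ together with the isolated node $4$, and obtain $G_2$ by reversing $2\to3$. The graphs have the same skeleton and no unshielded colliders, and the tied nodes have the same parents. However, the reduced graphs have edges $1\to2\to3$ and $1\to2\leftarrow3$. So the two six-dimensional models meet in a set of smaller dimension.
\end{example}

\begin{corollary}\label{cor:unique}
Suppose no two free nodes are adjacent in the simple graph $G$. Then no other pair is algebraically equivalent to $(G,\Pi)$, and generically the covariance matrix determines $(\Lambda,\omega)$ uniquely. In particular, under equal error variances the family of all simple directed graphs on $V$ is generically identifiable, and so are the parameters of each graph.
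\end{corollary}

\begin{proof}
All edges of $G^\circ$ lead from a tied node to a free node, so $G^\circ$ is acyclic. An equivalent pair has the same partition, the same edges into tied nodes, and a reduced graph with the same skeleton. No edge of a reduced graph points to a tied node, so the reduced graphs coincide. By Corollary~\ref{cor:parameters}, the equations of the tied nodes are generically determined, and hence so is the free part of $K$. Its column $j\in F$ equals $s_jq_j$, which determines $s_j$ and $q_j$.
\end{proof}

\begin{remark}
Among the simple graphs whose reduced graph is acyclic, the equivalence class of $G$ consists of the DAGs that are model equivalent to $G^\circ$ under $\Pi$, each with the deleted edges of $G$ put back. To represent it, one may apply Algorithm~1 of \citet{wu2023} to $(G^\circ,\Pi)$ and add the deleted edges to the resulting completed partially directed acyclic graph.
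\end{remark}

\section{Deciding equivalence}\label{sec:algorithm}

When both reduced graphs have cycles, condition (iii) compares two cyclic models with unrestricted variances. The space $\cL$ turns algebraic equivalence of such models into a rank condition.

Let $D$ and $H$ be simple graphs on $V$ with the same number of edges. Form the spaces $U_S$ and $\cL$ for the pair $(D,\Pi_{\min})$, and put $Y_j=U_{\fa_H(j)}$. For generic $\Lambda$ and generic $u_j\in Y_j$, let
\[
r=\dim\sum_{j\in V}u_j\odot Y_j,\qquad
\ell=\dim\cL=p+\sum_{j\in V}\dim U_{\pa_D(j)} .
\]
By Lemma~\ref{lem:gauss}(a), the first space is contained in $\cL$, so $r\le\ell$.

\begin{proposition}\label{prop:rank}
The pairs $(D,\Pi_{\min})$ and $(H,\Pi_{\min})$ are algebraically equivalent if and only if $r=\ell$.
\end{proposition}

\begin{proof}
Suppose the pairs are equivalent. Choose parameters for $D$ and primed parameters for $H$ as in the proof of Theorem~\ref{thm:recover}, so that $\cT=\cT'$ and $\cL=\cL'$. We have $\CC^{\fa_H(j)}=\CC q_j'+\CC^{\pa_H(j)}$, and $q_j'\odot\CC^{\fa_H(j)}\subseteq\cT$ because all blocks are singletons. Hence $Y_j$ contains $q_j'$ and $U_j'$. It follows that
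\[
\cL=\sum_{j\in V}q_j'\odot(\CC q_j'+U_j')\subseteq\sum_{j\in V}q_j'\odot Y_j,
\]
and so $r=\ell$.

Conversely, let $r=\ell$ and let $\Lambda$ be generic. The map $(u_j)_j\mapsto\sum_ju_ju_j^\top$ sends $\prod_jY_j$ into $\cL$, and its differential is surjective at some point. So its image is Zariski dense in $\cL$. The image lies in $\cV_{H,\Pi_{\min}}$, because generic vectors $u_j\in\CC^{\fa_H(j)}$ give a matrix of the form \eqref{eq:K} for $H$. Thus $\psi(\Lambda,s)\in\cL\subseteq\cV_{H,\Pi_{\min}}$ for all $s$. This shows $\cV_{D,\Pi_{\min}}\subseteq\cV_{H,\Pi_{\min}}$, and equality follows from \eqref{eq:dim}.
\end{proof}

Algorithm~\ref{alg:test} evaluates the rank condition at a random point. Random evaluation was used by \citet{vanommen2024} to decide algebraic equivalence of bow-free acyclic mixed graphs.

\begin{algorithm}[ht]
\caption{Testing algebraic equivalence}\label{alg:test}
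\begin{algorithmic}[1]
\Require Pairs $(G_1,\Pi_1)$ and $(G_2,\Pi_2)$, a positive integer $m$
\State If (i) or (ii) fails, or the numbers of edges differ, \Return false
\State Set $D=G_1^\circ$ and $H=G_2^\circ$
\State Draw the edge coefficients of $D$ independently and uniformly from $\{1,\dots,m\}$
\State For $(D,\Pi_{\min})$, compute rational bases of all $U_{\pa_D(j)}$ and $Y_j=U_{\fa_H(j)}$
\State Draw the coordinates of each $u_j\in Y_j$ independently and uniformly from $\{1,\dots,m\}$
\State \Return whether $\dim\sum_ju_j\odot Y_j=p+\sum_j\dim U_{\pa_D(j)}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg:test} runs in time polynomial in $p$ and $\log m$. It decides algebraic equivalence of any two pairs with error probability at most $p^{O(1)}/m$.
\end{theorem}

\begin{proof}
Each of the $2p$ spaces $U_S$ is the projection to $u$ of the solution space of the linear system $u\odot e_l=J_\Lambda(c^l,b^l)$, $l\in S$. The system has size polynomial in $p$, and its coefficients have degree at most two in $\Lambda$. Gaussian elimination gives the running time.

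By Theorem~\ref{thm:main} and Proposition~\ref{prop:rank}, the answer is correct if the two numbers in the last step are $r$ and $\ell$. By Cramer's rule, there is a nonzero polynomial $f(\Lambda)$ of degree $p^{O(1)}$ such that, wherever $f\ne0$, the map $J_\Lambda$ is injective and each of the $2p$ spaces has a basis given by fixed polynomials of degree $p^{O(1)}$. At such points the second number is $\ell$.

In these bases, $\sum_ju_j\odot Y_j$ is the column space of a polynomial matrix of generic rank $r$. View a nonzero $r\times r$ minor as a polynomial in the coordinates of the $u_j$, and multiply $f$ by one of its nonzero coefficients. Whenever the new $f$ is nonzero at $\Lambda$, the maximal rank over all $u_j$ is $r$. In any bases, this rank is attained outside the zero set of a nonzero polynomial of degree $r\le p^2$. A nonzero polynomial of degree $d$ vanishes at a uniformly drawn point with coordinates in $\{1,\dots,m\}$ with probability at most $d/m$ \citep{schwartz1980}. Applying this bound to both random draws completes the proof.
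\end{proof}

\section{Discussion}\label{sec:discussion}

In a simple graph, sharing an error variance with just one other node suffices to identify a node's structural equation, whatever feedback loops pass through it. The partition need not be known, since it is determined by the model. What is left undetermined is described by the reduced graph with unrestricted variances. If this graph is acyclic, the classical theory of Markov equivalence applies to it.

Our results have three limitations. First, they compare whole models or generic parameters. A special distribution may belong to several inequivalent models, and a model may be contained in one of larger dimension. Second, exact equality of models is characterized only when both reduced graphs are acyclic. When both are cyclic, our criterion for algebraic equivalence is a rank condition, and a graphical version would require progress on cyclic models with unrestricted variances. Third, two-cycles are excluded, and Remark~\ref{rem:twocycle} shows that allowing them would require a different statement.

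\begin{thebibliography}{99}

\bibitem[Am\'endola et~al.(2020)]{amendola2020}
C.~Am\'endola, P.~Dettling, M.~Drton, F.~Onori, and J.~Wu.
Structure learning for cyclic linear causal models.
In \emph{Uncertainty in Artificial Intelligence}, PMLR 124, 2020. arXiv:2006.05978.

\bibitem[Bochnak et~al.(1998)]{bochnak1998}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem[Boege et~al.(2024)]{boege2024}
T.~Boege, K.~Kubjas, P.~Misra, and L.~Solus.
Colored Gaussian directed acyclic graphical models. arXiv:2404.04024, 2024.

\bibitem[Chen et~al.(2019)]{chen2019}
W.~Chen, M.~Drton, and Y.~S.~Wang.
On causal discovery with an equal-variance assumption.
\emph{Biometrika}, 106(4):973--980, 2019.

\bibitem[Chiantini and Ciliberto(2002)]{chiantini2002}
L.~Chiantini and C.~Ciliberto.
Weakly defective varieties.
\emph{Trans. Amer. Math. Soc.}, 354:151--178, 2002.

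\bibitem[Chiantini and Ottaviani(2012)]{chiantini2012}
L.~Chiantini and G.~Ottaviani.
On generic identifiability of 3-tensors of small rank.
\emph{SIAM J. Matrix Anal. Appl.}, 33:1018--1037, 2012.

\bibitem[Drton(2018)]{drton2018}
M.~Drton.
Algebraic problems in structural equation modeling.
In \emph{The 50th Anniversary of Gr\"obner Bases}, Adv. Stud. Pure Math. 77, pages 35--86, 2018.

\bibitem[Drton et~al.(2011)]{drton2011}
M.~Drton, R.~Foygel, and S.~Sullivant.
Global identifiability of linear structural equation models.
\emph{Ann. Statist.}, 39(2):865--886, 2011.

\bibitem[Drton et~al.(2023)]{dhw2023}
M.~Drton, B.~Hollering, and J.~Wu.
Identifiability of homoscedastic linear structural equation models using algebraic matroids.
arXiv:2308.01821, 2023.

\bibitem[Ghassami et~al.(2020)]{ghassami2020}
A.~Ghassami, A.~Yang, N.~Kiyavash, and K.~Zhang.
Characterizing distribution equivalence and structure learning for cyclic and acyclic directed graphs.
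In \emph{International Conference on Machine Learning}, PMLR 119, 2020. arXiv:1910.12993.

\bibitem[Griffiths and Harris(1979)]{griffiths1979}
P.~Griffiths and J.~Harris.
Algebraic geometry and local differential geometry.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 12:355--452, 1979.

\bibitem[H\"utter and Rigollet(2019)]{hutter2019}
J.-C.~H\"utter and P.~Rigollet.
Estimation rates for sparse linear cyclic causal models. arXiv:1906.03371, 2019.

\bibitem[Johnson and Semnani(2025)]{johnson2025}
J.~Johnson and P.~Semnani.
Characteristic imsets for cyclic linear causal models and the Chickering ideal.
arXiv:2506.13407, 2025.

\bibitem[Lauritzen(1996)]{lauritzen1996}
S.~L.~Lauritzen.
\emph{Graphical Models}. Oxford University Press, 1996.

\bibitem[Peters and B\"uhlmann(2014)]{peters2014}
J.~Peters and P.~B\"uhlmann.
Identifiability of Gaussian structural equation models with equal error variances.
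\emph{Biometrika}, 101(1):219--228, 2014.

\bibitem[Richardson(1996)]{richardson1996}
T.~Richardson.
A polynomial-time algorithm for deciding Markov equivalence of directed cyclic graphical models.
In \emph{Uncertainty in Artificial Intelligence}, 1996. arXiv:1302.3600.

\bibitem[Schwartz(1980)]{schwartz1980}
J.~T.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27(4):701--717, 1980.

\bibitem[van Ommen(2024)]{vanommen2024}
T.~van Ommen.
Efficiently deciding algebraic equivalence of bow-free acyclic path diagrams.
arXiv:2406.09049, 2024.

\bibitem[van Ommen and Mooij(2017)]{vanommen2017}
T.~van Ommen and J.~M.~Mooij.
Algebraic equivalence of linear structural equation models.
In \emph{Uncertainty in Artificial Intelligence}, 2017. arXiv:1807.03527.

\bibitem[Wu and Drton(2023)]{wu2023}
J.~Wu and M.~Drton.
Partial homoscedasticity in causal discovery with linear models.
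arXiv:2308.08959, 2023.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:free}}\label{app:free}

\begin{proof}
Put $\widetilde U_j=Q^{-1}U_j$. Fix a tied block $\pi$, and let $\Phi$ be the projection onto the coordinates in $\pi$. We must show that $\Phi\widetilde U_j=0$ for all $j$. Call a regular $\Lambda$ \emph{bad} if this fails. The bad matrices form a Zariski open set. Suppose it is nonempty. Then it contains real matrices arbitrarily close to $0$. For real $\Lambda$ all our spaces are defined over $\RR$, and in the rest of the proof we work with their real points.

\emph{Step 1: choosing a limit.} Let $\mathcal C$ be the set of all limits $(\overline U_j)_{j\in V}$ of $(\widetilde U_j(\Lambda_n))_{j\in V}$ along sequences of real bad matrices $\Lambda_n\to0$. The limits are taken in a product of Grassmannians, which is compact. So $\mathcal C$ is nonempty, and it is closed.

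Along such a sequence $Q\to I$, and $\cT(\Lambda_n)\to\cT(0)$ because $J_0$ is injective. Hence $\overline U_j\subseteq\RR^{\pa(j)}$, and $u\odot e_l\in\cT(0)$ for $u\in\overline U_j$ and $l\in\pa(j)$. The diagonal of $u\odot e_l$ is $2u_le_l$, whereas the diagonal of a matrix in $\cT(0)$ is constant on blocks. So $u_l=0$ if $l$ is tied. Thus $\overline U_j\subseteq\RR^F$.

Let $\Delta$ be a positive diagonal matrix with $\Delta_{ii}=1$ for $i\in B$. Replacing $\Lambda$ by $\Delta\Lambda\Delta^{-1}$ replaces $q_i$ by $\Delta q_i/\Delta_{ii}$. It therefore replaces $\cT$ by $\Delta\cT\Delta$, each $U_S$ by $\Delta U_S$, and $\widetilde U_j$ by $\Delta\widetilde U_j$. Bad matrices stay bad, so $\mathcal C$ is invariant under $\Delta$. Take the entries $\Delta_{ll}$, $l\in F$, to be distinct powers of $t$, and let $t\to0$. Then every subspace of $\RR^F$ converges to a coordinate subspace, as one sees from a basis in echelon form. Since $\mathcal C$ is closed, we may fix a sequence of real bad matrices $\Lambda_n\to0$ for which every $\overline U_j$ is a coordinate subspace of $\RR^F$.

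\emph{Step 2: rescaling.} Let $P_{j,n}$ and $\overline P_j$ be the orthogonal projections onto $\widetilde U_j(\Lambda_n)$ and $\overline U_j$. Using operator norms, set
\[
\epsilon_n=\max_{j\in V}\|\Phi P_{j,n}\|>0 .
\]
After passing to a subsequence, $\epsilon_n^{-1}\Phi P_{j,n}$ converges for each $j$ to a linear map $\alpha_j:\RR^V\to\RR^\pi$. We have $\max_j\|\alpha_j\|=1$ and $\alpha_j=\alpha_j\overline P_j$. In particular, $\alpha_je_m=0$ unless $e_m\in\overline U_j$, and this requires $m\in F$.

Fix $m\in F$ and write $a^j=\alpha_je_m\in\RR^\pi$. We will show that all $a^j$ vanish. As $m$ is arbitrary, this contradicts $\max_j\|\alpha_j\|=1$. We first claim that for each $j\in V$ there is a real number $\gamma_j$ such that
\begin{equation}\label{eq:limit}
a^j_ka^j_l=\gamma_j\delta_{kl}+a^j_ka^k_l+a^j_la^l_k\qquad\text{for all }k,l\in\pi .
\end{equation}

If $e_m\notin\overline U_j$, then $a^j=0$ and we take $\gamma_j=0$. Otherwise, let $u=P_{j,n}e_m$, where we suppress the dependence on $n$. Then $u\to e_m$ and $\Phi u/\epsilon_n\to a^j$. By Lemma~\ref{lem:gauss}(a), there are $c\in\RR^\Pi$ and $b_l\in\widetilde U_l(\Lambda_n)$ with $(Qu)(Qu)^\top=J_{\Lambda_n}(c,(Qb_l)_l)$. Multiplying by $Q^{-1}$ and $Q^{-\top}$ and comparing entries gives
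\begin{equation}\label{eq:entries}
u_ku_l=c_k\delta_{kl}+(b_k)_l+(b_l)_k\qquad\text{for all }k,l\in V .
\end{equation}
The matrices $(Qu)(Qu)^\top$ tend to $e_me_m^\top$, which has the form $J_0(\bar c,0)$ because $\{m\}$ is a block. As $J_{\Lambda_n}$ tends to the injective map $J_0$, all $b_l$ tend to $0$. Consequently,
\[
\|\Phi b_l\|\le\epsilon_n\|b_l\|=o(\epsilon_n)\qquad\text{for all }l\in V .
\]
Let $k\in\pi$. Then $(b_k)_k=o(\epsilon_n)$, and \eqref{eq:entries} gives $(b_k)_l=u_ku_l+o(\epsilon_n)$ for all $l\ne k$. Since $m\neq k$, this says that $b_k/\epsilon_n\to a^j_ke_m$. Therefore
\[
\frac{\Phi b_k}{\epsilon_n^2}=\frac{\Phi P_{k,n}}{\epsilon_n}\,\frac{b_k}{\epsilon_n}\longrightarrow a^j_k\,a^k .
\]
Now divide \eqref{eq:entries} by $\epsilon_n^2$, for $k,l\in\pi$. All terms other than $c_\pi\delta_{kl}/\epsilon_n^2$ have been shown to converge, so this term converges too. The limit is \eqref{eq:limit}.

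\emph{Step 3: solving the limit equations.} Put $d_k=a^k_k$ for $k\in\pi$, and let $j\in\pi$. Taking $k=l=j$ in \eqref{eq:limit} gives $\gamma_j=-d_j^2$. Taking $k=l$ then gives
\[
(a^j_k-d_k)^2=d_k^2-d_j^2\qquad\text{for all }j,k\in\pi .
\]
The left-hand side is nonnegative, and the right-hand side changes sign when $j$ and $k$ are exchanged. Hence $a^j_k=d_k$ and $d_j^2=d_k^2$. Taking $k=j\ne l$ in \eqref{eq:limit} gives $0=a^j_la^l_j=d_ld_j$. Since $|\pi|\ge2$, all $d_k$ vanish, and so $a^j=0$ for $j\in\pi$.

For arbitrary $j\in V$, equation \eqref{eq:limit} now reads $a^j(a^j)^\top=\gamma_jI$. The left-hand side has rank at most one and $|\pi|\ge2$, so $a^j=0$. This is the desired contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}\label{app:block}

Fix a tied block $\pi$. For $k\in V$, define
\[
\cS_k=\{w\in\CC^V:e_k\odot w\in\cT_\pi\},\qquad
W_k=\spn\{q_i:i\in\pi\cap\ch(k)\}.
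\]
Call $k$ an \emph{apex} of $\pi$ if $k\in\pi\subseteq\fa(k)$. Since $G$ is simple, $\pi$ has at most one apex, and an apex has no child in $\pi$. Part (b) of the next lemma adapts the rank computation that \citet[Section 4]{dhw2023} use to recover out-degrees.

\begin{lemma}\label{lem:star}
For generic $\Lambda$, the following statements hold for all $k\in V$.
\begin{enumerate}[label=(\alph*)]
\item We have $k\in\pi$ if and only if $e_k\odot A_\pi e_k\notin\cT_\pi$.
\item If $k$ is not an apex, then $\cS_k=W_k$. If $k$ is an apex, then $W_k=0$ and $\dim\cS_k\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $e_k\odot A_\pi e_k=\sum_{i\in\pi}(q_i)_k\,q_i\odot e_k$. A nonzero term with $i\ne k$ has $k\in\pa(i)$ and so lies in $\cT_\pi$. If $k\in\pi$, there remains the term
\[
q_k\odot e_k=2q_kq_k^\top+q_k\odot(e_k-q_k)\equiv2q_kq_k^\top\pmod{\cT_\pi}.
\]
The map $J_\Lambda$ of the pair $(G,\Pi_{\min})$ is generically injective. As $|\pi|\ge2$, this implies $q_kq_k^\top\notin\cT_\pi$.

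(b) Let $\mathcal N$ be the space of all $(c,(b_i)_{i\in\pi})$, with $c\in\CC$ and $b_i\in\CC^{\pa(i)}$, for which
\[
x=cA_\pi+\sum_{i\in\pi}q_i\odot b_i
\]
vanishes outside row and column $k$. The corresponding matrices $x$ form the space $e_k\odot\cS_k$. For every $\Lambda$, the space $\mathcal N$ contains the subspace $\mathcal N_0$ defined by $c=0$ and $b_i\in\CC e_k\cap\CC^{\pa(i)}$, which gives the matrices in $e_k\odot W_k$. If $k$ is an apex, then $\mathcal N_0=0$. By semicontinuity of rank, it suffices to find one $\Lambda$ at which $\mathcal N=\mathcal N_0$ if $k$ is not an apex, and $\dim\mathcal N\le1$ if it is.

Choose $q_i=e_i$ for $i\ne k$ and $q_k=e_k-\sum_{l\in\pa(k)}e_l$. Consider an element of $\mathcal N$ with $c=0$. If $k\in\pi$, then $x_{ll}=-2(b_k)_l$ for $l\in\pa(k)$, so $b_k=0$. For $i\in\pi\setminus\{k\}$ and $l\in\pa(i)\setminus\{k\}$, simplicity now gives $(b_i)_l=x_{li}=0$. Thus $\mathcal N\cap\{c=0\}=\mathcal N_0$, which settles the case of an apex. If $k$ is not an apex, pick any $l\in\pi$ when $k\notin\pi$, and pick $l\in\pi\setminus\fa(k)$ when $k\in\pi$. Then $x_{ll}=c$, so $c=0$ on all of $\mathcal N$.
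\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $\cO_{G,\Pi}$ be a nonempty Zariski open set of regular matrices on which Lemma~\ref{lem:star} holds for every tied block and $(1+\lambda_{ki}^2)^2\ne1$ for every edge $k\to i$. Under the hypotheses of the proposition, Lemma~\ref{lem:star}(a) gives $\pi=\pi'$. Moreover, $\cS_k=\cS_k'$ for all $k$.

\emph{Step 1: $W_k=W_k'$ for all $k\in V$.} By Lemma~\ref{lem:star}(b), this holds if $k$ is an apex in neither graph or in both. We also have
\[
\sum_{k\in V}\dim W_k=\sum_{i\in\pi}|\pa_G(i)|=\dim\cT_\pi-1=\sum_{k\in V}\dim W_k' .
\]
If only one graph has an apex $k$, this count shows that $W_k$ and $W_k'$ are both zero.

It remains to exclude that $G$ and $G'$ have distinct apexes $k$ and $k'$. In that case $G$ contains the edge $k'\to k$. Since $W_{k'}=\cS_{k'}=\cS'_{k'}$ has dimension at most one, $\pi\cap\ch_G(k')=\{k\}$. In the same way, $\pi\cap\ch_{G'}(k)=\{k'\}$. Put $\lambda=\lambda_{k'k}$ and $\mu=\lambda'_{kk'}$. The submatrix of $tA_\pi=t'A'_\pi$ with rows and columns $(k,k')$ is
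\[
t\begin{pmatrix}1&-\lambda\\-\lambda&1+\lambda^2\end{pmatrix}
=t'\begin{pmatrix}1+\mu^2&-\mu\\-\mu&1\end{pmatrix}.
\]
The determinants give $t^2=t'^2$, and the last diagonal entries give $t(1+\lambda^2)=t'$. Hence $(1+\lambda^2)^2=1$, contrary to the choice of $\cO_{G,\Pi}$.

\emph{Step 2: recovering the parent sets.} The matrices $Q_{V,\pi}$ and $Q'_{V,\pi}$ have full column rank, and both have the column space of $tA_\pi=t'A'_\pi$. Therefore $Q'_{V,\pi}=Q_{V,\pi}O$ for a square matrix $O$, and $OO^\top=(t/t')I$. By Step~1,
\[
O\,\CC^{\pi\cap\ch_{G'}(k)}=\CC^{\pi\cap\ch_G(k)}\qquad\text{for all }k\in V .
\]
Since $O$ preserves orthogonality with respect to the bilinear form $x^\top y$, also
\[
O\,\CC^{\pi\setminus\ch_{G'}(k)}=\CC^{\pi\setminus\ch_G(k)}\qquad\text{for all }k\in V .
\]
For $S\subseteq V$, let $I_S=\{i\in\pi:\pa_G(i)=S\}$, and define $I_S'$ likewise. Intersecting the first identities over $k\in S$ and the second over $k\notin S$ gives $O\,\CC^{I_S'}=\CC^{I_S}$.

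Now let $i\in\pi$ and $S=\pa_{G'}(i)$. Then $q_i'=\sum_{j\in I_S}O_{ji}q_j$. On the coordinates outside $S$, this equation reads $e_i=\sum_{j\in I_S}O_{ji}e_j$. Hence $i\in I_S$ and $q_i'=q_i$. It follows that $O=I$, and so $t=t'$.
\end{proof}

\end{document}
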